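\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\oF}{\overline F}
\newcommand{\II}{\mathrm{II}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\tor}{\overline F^{\mathcal F_{\mathrm{rc}}}}
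\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title[Compactifications of moduli of genus one fibered K3 surfaces]
{Compactifications of moduli of genus one fibered K3 surfaces: torsion divisors and normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider any moduli space of lattice-polarized K3 surfaces with a genus one fibration, with or without a section. We show that the singular fibers and the torsion multisections, taken with arbitrary weights, give a stable pair compactification whose normalization is toroidal, with an explicit fan. For elliptic K3 surfaces we find the normalization for every big and nef combination of these curves, answering a question of Alexeev, Brunyate and Engel.

We also show that for a divisor built from the $N$-torsion the stable pair compactification is itself toroidal, with no normalization, if and only if $840$ divides $N$.
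\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The moduli space of principally polarized abelian varieties has a compactification by stable pairs whose normalization is toroidal \cite{Ale02}. Alexeev, Brunyate and Engel \cite{ABE} proved two theorems of this kind for elliptic K3 surfaces with a section. We strengthen their result in three ways: we drop the section, we let the divisor vary, and we remove the normalization.

Let $F_\bM$ be a component of the moduli space of K3 surfaces polarized by a primitive hyperbolic lattice $\bM\subset\II_{3,19}$. Suppose that an effective, big and nef divisor $R$ has been chosen canonically on the general surface $X$. After contracting the curves orthogonal to $R$, the pairs $(X,\epsilon R)$ are stable. Let $\oF^R_\bM$ be their closure in the coarse moduli space of stable pairs, with the reduced structure. We write $Z(R)$ for its normalization in the function field of $F_\bM$.

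For $\bM=\II_{1,1}$ we get the space $F$ of elliptic K3 surfaces, and $Z(R)$ is the usual normalization of $\oF^R$. Such a surface has a section $s$, singular fibers $f_1,\dots,f_{24}$, and for each $n\ge1$ a curve $T_n$ swept out by the points of exact order $n$ in the fibers. The divisors of \cite{ABE} are $R^\ram=T_2$ and $R^\rc=s+\sum f_i$. Their main theorems identify $Z(R^\ram)$ and $Z(R^\rc)$ with the toroidal compactifications for two explicit fans $\cF_\ram$ and $\cF_\rc$ in the positive cone of $\II_{1,17}$.

Now let $\bM$ be any lattice with a nonzero isotropic vector. By Meyer's theorem this includes all lattices of rank at least $5$. The general $X$ then has a genus one fibration, with some fiber class $f\in\bM$. Fix $h\in\bM$ with $h\cdot f>0$. A \emph{torsion multisection} is an irreducible horizontal curve whose general point $p$ is such that $(h\cdot f)p-h$ is torsion in the Jacobian of the fiber. The lattice $\bM^\perp$ embeds in $f^\perp/f\simeq\II_{2,18}$, so $\cF_\rc$ restricts to a fan at every $0$-cusp of $F_\bM$.

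\begin{theorem}\label{thm:genus-one}
Let $R$ be a canonical choice of big and nef divisor on $F_\bM$ whose support consists of all the singular fibers and some torsion multisections. Then $Z(R)$ is the toroidal compactification of $F_\bM$ given at each $0$-cusp by the restriction of $\cF_\rc$.
\end{theorem}

When $\bM=\II_{1,1}$ we can also leave out the singular fibers. The two compactifications of \cite{ABE} turn out to be the only ones that occur.

\begin{theorem}\label{thm:all-torsion}
Let $R=\sum b_nT_n+c\sum f_i$ be a big and nef divisor on the general elliptic K3 surface, with rational coefficients $b_n,c\ge0$. The normalization of $\oF^R$ is $\oF^{\cF_\ram}$ if $R$ is a multiple of $T_2$, and it is $\tor$ in all other cases.
\end{theorem}

In \cite[Sec.~7.8]{ABE} it is asked whether the normalization for $tR^\ram+(1-t)R^\rc$ is always toroidal, and where it changes. By Theorem~\ref{thm:all-torsion} it is $\tor$ for all rational $0\le t<1$, so it changes only at $t=1$.

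The space $\oF^\rc$ is not normal \cite[Sec.~7.9]{ABE}. Adding enough torsion repairs this, and makes the toroidal compactification a coarse moduli space of stable pairs.

\begin{theorem}\label{thm:normal}
Let $R=\sum_{n\mid N}b_nT_n+c\sum f_i$, where the $b_n$ are distinct positive integers and $c$ is a sufficiently large integer. Then the normalization map $\tor\to\oF^R$ is an isomorphism if and only if $840$ divides $N$.
\end{theorem}

The surfaces on the boundary of $\oF^\rc$ were found by Brunyate \cite{Bru15}. Ascher--Bejleri \cite{AB23} studied other weights on the section and fibers, and Odaka \cite{Oda20} reconstructed $\oF^\rc$ from Weierstrass equations. Alexeev--Engel \cite{AE23} proved that $Z(R)$ is semitoroidal whenever $R$ is recognizable. Their theorem does not compute the semifan, decide whether it is a fan, or address normality. Semifans have been computed for the fixed curves of involutions \cite{AET23,AE22}. For fibrations with a bisection, Inchiostro--Zhao \cite{IZ25} classify the degenerate surfaces for the sum of the ramification curve and the singular fibers. The general theory of wall crossing \cite{ABIP23} gives morphisms between stable pair spaces with different weights, which need not be isomorphisms.

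Our main tool is Theorem~\ref{thm:compare}, which holds for arbitrary K3 pairs. It says that $Z(R)$ depends only on the affine surface $X\setminus R$, and is unchanged by finite maps between such surfaces. Its proof combines the positivity theorems of Fujino \cite{Fuj18} and Kov\'acs--Patakfalvi \cite{KP17} with the essential skeleton of \cite{KS06,MN15}. Valuations in the skeleton are used to study spaces of sections, for a different purpose, by Blum--Liu \cite{BL26}. The theorems of \cite{ABE} are an input to all of our results.

Section~\ref{sec:basic} collects what we use from the literature, and Section~\ref{sec:method} proves the comparison theorem. Theorems~\ref{thm:genus-one}, \ref{thm:all-torsion} and~\ref{thm:normal} are proved in Sections~\ref{sec:genus-one}, \ref{sec:torsion} and~\ref{sec:normal}. The ground field is $\bC$.

\section{Basic notions}\label{sec:basic}

\subsection{Stable pairs}

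A \emph{stable pair} $(Y,\epsilon R_0)$ will mean a projective Gorenstein slc surface with $\omega_Y\simeq\cO_Y$, and an ample effective Cartier divisor containing no lc center. These form a separated Deligne--Mumford stack. The closure in it of the locus of ADE K3 pairs of a given degree is proper, with projective coarse space \cite[Sec.~2]{ABE}. For a family $\pi\colon(X,R)\to S$ in this closure we put
\[
\lambda=\pi_*\omega_{X/S},\qquad V_k=\pi_*\cO_X(kR)\quad(k\ge1).
\]
These are vector bundles whose formation commutes with base change. We regard sections of $V_k$ as rational functions on $X$.

\begin{theorem}[\cite{Fuj18}, {\cite[Thm.~7.1.1]{KP17}}]\label{thm:positive}
Let $S$ be a smooth projective curve and suppose that $\deg\lambda=0$. For all sufficiently divisible $k$, the bundle $V_k$ is nef, and $\deg V_k>0$ if the moduli map is not constant.
\end{theorem}

The cited results are stated for $\pi_*\cO(r(K_{X/S}+\epsilon R))$, which equals $\lambda^r\otimes V_{r\epsilon}$.

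\subsection{Elliptic K3 surfaces}

Number the simple roots of $\II_{1,17}$ so that $\alpha_2,\dots,\alpha_{18}$ form a chain, with $\alpha_1$ joined to $\alpha_4$ and $\alpha_{19}$ joined to $\alpha_{16}$. The hyperplanes orthogonal to
\[
\alpha_3-\alpha_1,\quad \alpha_3+2\alpha_2-\alpha_1,\quad
\alpha_{17}-\alpha_{19},\quad \alpha_{17}+2\alpha_{18}-\alpha_{19}
\]
cut the Coxeter chamber into nine cones. Their translates under the Weyl group form the fan $\cF_\rc$.

\begin{theorem}[{\cite[Thms.~1.1, 1.2 and Secs.~7.4, 7.7--7.9]{ABE}}]\label{thm:ABE}
One has $Z(R^\ram)=\oF^{\cF_\ram}$ and $Z(R^\rc)=\tor$. Moreover:
\begin{enumerate}
\item A point of $\oF^\rc$ is a Weierstrass fibration $p\colon W\to C$ over a chain of rational curves, with the divisor $s+p^*D$. Here $D$ is an ample divisor of degree $24$ in the smooth locus of $C$, and the fibers over $C\setminus D$ are smooth or nodal. In any degeneration, $s$ and $p^*D$ are the limits of the section and of $\sum f_i$.
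\item On the boundary, the inner components of $W$ are products of $\bP^1$ with a nodal cubic (type $\mathbf A$). The others are rational elliptic surfaces (type $\mathbf E$), or have the form $y^2=x^3+a(t)x^2$ where $a$ has simple zeros (type $\mathbf C$). On each end of $C$ the degree of $D$ is at least $3$, with equality only for the surface $\mathbf E_0\colon y^2=x^3+(tx-1)^2$.
\item Along a one-dimensional stratum of $\tor$ over the $0$-cusp, one component of $W$ runs through one of the following families, with parameter $\kappa$:
\[
\begin{array}{ll}
\mathbf A_1: & \text{nodes of $C$ at $t=0,\infty$, and } D=[1]+[\kappa];\\
\mathbf C_1: & y^2=x^3+(t^2-1)x^2,\quad D=2[1]+2[-1]+[\kappa];\\
\mathbf E_1: & y^2=x^3+\kappa x^2+(tx-1)^2;\\
\mathbf E_1': & y^2=x^3+(t^2+\kappa)x^2+x.
\end{array}
\]
In the last three cases the node of $C$ is at $t=\infty$.
\item For $d\in\{3,5,7,8\}$, the map $\tor\to\oF^\rc$ has degree $d$ over the stratum $\mathbf E_{9-d}\mathbf A_{2d-1}\mathbf E_{9-d}$. On this stratum $D$ has degrees $12-d,\,2d,\,12-d$.
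\end{enumerate}
\end{theorem}

We need (1) in families.

\begin{lemma}\label{lem:weier}
Let $\pi\colon(W,R)\to S$ be a family of pairs in $\oF^\rc$ over a smooth variety, with general member in $F$. Then $W$ is a Weierstrass fibration $y^2=x^3+g_2x+g_3$ over a family of chains $C\to S$, and $R=s+p^*D$. Here $g_j\in H^0(L^{2j})$, where $L=\omega_{C/S}^{-1}\otimes\lambda$.
\end{lemma}

\begin{proof}
Write $R=s+R'$, where $s$ is the closure of the section. By Theorem~\ref{thm:ABE}(1), the two summands meet only at points where $\pi$ is smooth. So both are relative Cartier divisors. Put $C=s$ and $D=R'|_s$. On each fiber, restriction $H^0(kR')\to H^0(kD)$ is an isomorphism of spaces of dimension $24k+1$. By Grauert's theorem these sections define a retraction $p\colon W\to C$, which is the Weierstrass fibration on each fiber. Hence $p$ is flat, with integral fibers of genus one and a section in the smooth locus, so it has a Weierstrass equation. The formula for $L$ follows from $\omega_{W/S}=p^*(\omega_{C/S}\otimes L)$.
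\end{proof}

\section{Proof method: comparing two compactifications}\label{sec:method}

Let $F'$ be an irreducible variety. Suppose that its general point determines two ADE K3 pairs $(X,R)$ and $(X',R')$, and that both classifying maps are generically finite. We obtain two normal projective models $Z=Z(X,R)$ and $Z'=Z(X',R')$ of $F'$. The families, and maps between them, need only be defined over a finite extension of $\bC(F')$.

\begin{theorem}\label{thm:compare}
If there is a dominant morphism $\phi\colon X'\setminus R'\to X\setminus R$, then the birational map $Z'\dashrightarrow Z$ is a morphism. If $\phi$ is finite, it is an isomorphism.

In particular, $Z(R)$ depends only on the support of $R$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{lem:isometry}
Let $(X,R)$ and $(X',R')$ be families of stable pairs over a smooth variety $S$, whose general fibers are ADE K3 surfaces. Let $\phi\colon X'\dashrightarrow X$ be a dominant rational map over $S$.
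\begin{enumerate}
\item Pullback of forms is an isomorphism $\lambda\to\lambda'$.
\item Let $U\subset V_k$ be a subbundle such that $\phi^*U\subset V'_m$ at the generic point of $S$. Then $\phi^*$ embeds $U$ as a subbundle of $V_m'$.
\item Suppose that $\phi$ is a finite morphism $X'\setminus R'\to X\setminus R$ over the generic point. Given $k$, for $m\gg0$ the coefficients of the characteristic polynomial define maps $c_j\colon V_k'\to V_m$, homogeneous of degree $j$, whose common zero locus is the zero section.
\end{enumerate}
\end{lemma}

\begin{proof}
All these maps exist over a dense open subset of $S$. In (3) this uses the normality of the generic fiber of $X$. Their regularity and nonvanishing can be tested on curves meeting this open set. So let $S$ be a curve, with a point $0$ and a local parameter $\varpi$.

Let $\omega$ be a generator of $\lambda$ at $0$. For a prime divisor $E$ over $X_0$ put
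\[
v=\frac{\ord_E}{\ord_E\varpi},\qquad
a_\omega(v)=\frac{1+\ord_E(\omega\wedge d\varpi/\varpi)}{\ord_E\varpi}.
\]
This is the log discrepancy of $v$ for the lc pair $(X,X_0)$. It is nonnegative, and its zero set $\mathrm{Sk}$ contains the components of $X_0$. The pair $(X,X_0+\epsilon R)$ is lc as well, so $v(R)=0$ for $v\in\mathrm{Sk}$. Since $X_0$ is reduced, the order at $0$ of a rational section $g$ of $V_k$ is
\begin{equation}\label{eq:norm}
\ord_0 g=\min_{v\in \mathrm{Sk}}v(g).
\end{equation}

Divisorial valuations of $X'$ restrict to divisorial valuations of $X$, and every extension of a divisorial valuation of $X$ is divisorial. By the Hurwitz formula, $a_{\phi^*\omega}(v')=a_\omega(v)$ whenever $v'$ extends $v$. On the generic fiber $\phi^*\omega$ is a nonzero regular $2$-form. So $\phi^*\omega=\varpi^e\omega'$ for a generator $\omega'$ of $\lambda'$, and $a_{\phi^*\omega}=a_{\omega'}+e$. Comparing minima gives $e=0$. This proves (1), and shows that $\mathrm{Sk}'$ is the set of all extensions of the valuations in $\mathrm{Sk}$.

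By \eqref{eq:norm}, $\phi^*$ preserves $\ord_0$, which gives (2). The Newton polygon shows that the minimum of $v'(g)$ over the extensions of $v$ is $\min_jv(c_j(g))/j$. Hence $\ord_0g=\min_j\ord_0c_j(g)/j$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By properness, both families extend to stable families over a smooth projective variety $S$ which is generically finite over $F'$. Then $S$ surjects onto the graph of $Z'\dashrightarrow Z$. Suppose that this map is not a morphism. By Zariski's main theorem, there is a smooth projective curve $B\to S$ whose image is a point in $Z'$ and a curve in $Z$. After a finite cover of $B$, the family $(X',R')|_B$ is a product. So $\lambda'$ and all the $V'_m$ are trivial on $B$.

By Lemma~\ref{lem:isometry}, $\lambda|_B$ is trivial and each $V_k|_B$ is a subbundle of a trivial bundle. Thus $\deg V_k|_B\le0$, contradicting Theorem~\ref{thm:positive}.

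Now let $\phi$ be finite, and suppose that $Z\dashrightarrow Z'$ is not a morphism. We find a curve $B$ on which $(X,R)$ is a product and $(X',R')$ varies. The maps $c_j$ take values in a trivial bundle. Their powers give a base point free linear system in a multiple of $\cO(1)$ on the bundle of lines in $V_k'|_B$. So the dual of $V'_k|_B$ is nef. This again contradicts Theorem~\ref{thm:positive}.
\end{proof}

\section{Compactifications for genus one fibrations}\label{sec:genus-one}

\subsection{The restricted fan}

Let $\bM,f,h$ be as in the introduction. Let $J$ be the Weierstrass model of the Jacobian of $X\to\bP^1$. It is an elliptic K3 surface with the same discriminant as $X$.

\begin{lemma}\label{lem:fan}
The variety $Z(J,R^\rc)$ is the toroidal compactification of $F_\bM$ for the restrictions of $\cF_\rc$.
\end{lemma}

\begin{proof}
A K3 surface has no multiple fibers, so $X$ is obtained from the minimal resolution $\widetilde J$ by regluing with fiberwise translations. All such regluings occur in a holomorphic family of fibered K3 surfaces over $H^2(\widetilde J,\cO)=\bC$ \cite[Sec.~I.1.5]{FM94}. The Hodge structures on $f^\perp/f$ give a holomorphic map from $\bC$ to a bounded domain, so they are constant. Therefore the map $F_\bM\to F$, $X\mapsto J$, is induced by $\bM^\perp\hookrightarrow f^\perp/f$.

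For such a map the restricted fans are admissible, and the map extends to the toroidal and Baily--Borel compactifications \cite[Sec.~3]{Har89}, \cite[6.25]{Pin90}. The Baily--Borel extension is finite, since it preserves the ample Hodge bundle.

The toroidal extension is finite too. Over a $1$-cusp it is induced by homomorphisms of abelian varieties with finite kernels. At a $0$-cusp, each cone has the form $\tau\cap H$, where $\tau\in\cF_\rc$ and $H$ is a linear subspace meeting the relative interior of $\tau$. Then $\langle\tau\cap H\rangle=\langle\tau\rangle\cap H$, so the corresponding map of torus orbits has finite kernel. Thus the toroidal compactification is normal and finite over $\oF^\rc$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:genus-one}}

For $n\ge1$ define
\[
\phi_n\colon X\dashrightarrow J,\qquad p\mapsto n\big((h\cdot f)p-h\big).
\]
This map is finite and \'etale away from the singular fibers. We first show that $Z(J,R^\rc)$ is minimal among the compactifications that mark those fibers.

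\begin{proposition}\label{prop:minimal}
Let $R$ be any canonical choice of big and nef divisor whose support contains all the singular fibers. Then $Z(R)\dashrightarrow Z(J,R^\rc)$ is a morphism.
\end{proposition}

\begin{proof}
Choose $S$ as in the proof of Theorem~\ref{thm:compare}, and a complete curve $B\to S$ on which $(X,R)$ is a product. We must show that the stable family $W$ extending $J$ is constant on $B$. By Lemma~\ref{lem:isometry}(1) for $\phi_1$, its Hodge bundle is trivial on $B$.

In the notation of Lemma~\ref{lem:weier}, put $U_k=\pi_*\cO_C(kD)$. Since
\[
p_*\cO_W(ks)=\cO\oplus L^{-2}\oplus\dots\oplus L^{-k},
\]
the bundle $U_k$ is a direct summand of $V_k(W)$. So $U_k|_B$ is nef for sufficiently divisible $k$. Choose $m$ with $\sum f_i\le mR$. By Lemma~\ref{lem:isometry}(2), $U_k|_B$ is a subbundle of the trivial bundle $V_{mk}(X)|_B$. A nef subbundle of a trivial bundle is a constant subspace.

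These embeddings respect products and the function $1$. Taking $\Proj$ shows that $(C,D)$ is a product over $B$. Then $L=\omega_{C/B}^{-1}$ is pulled back from the fiber. As $B$ is complete, $g_2$ and $g_3$ are pulled back from the fiber as well. So $W|_B$ is constant.
\end{proof}

Now let $R$ be as in Theorem~\ref{thm:genus-one}. Its horizontal components lie in the closure $T$ of $\phi_n^{-1}(s)$, for some $n$. The divisor $R'=T+c\sum f_i$ is big and nef for $c\gg0$, and $\phi_n\colon X\setminus R'\to J\setminus R^\rc$ is finite. Theorem~\ref{thm:compare} and Proposition~\ref{prop:minimal} give birational morphisms
\[
Z(J,R^\rc)\simeq Z(R')\longrightarrow Z(R)\longrightarrow Z(J,R^\rc)
\]
whose composition is the identity. So they are isomorphisms, and Lemma~\ref{lem:fan} finishes the proof.\qed

\section{Compactification for a torsion multisection}\label{sec:torsion}

Here $\bM=\II_{1,1}$. For $n\ge2$ the curve $T_n$ is disjoint from $s$, so its class is a positive multiple of the big and nef class $s+2f$. Fix $N\ge3$. Theorems~\ref{thm:genus-one} and~\ref{thm:compare} give a birational morphism
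\[
\rho\colon\tor\to Z(T_N).
\]
We will show that $\rho$ is finite, by reading the moduli off the limit of the curve $T_N$.

\subsection{Limits of the torsion curve}

Let $W\to C\to(B,0)$ be a family as in Lemma~\ref{lem:weier} over a curve, whose general member has $24$ nodal fibers. Let $(X,R)\to B$ be the stable model for the divisor $T_N$. We make finite base changes freely.

Fix a component $C'$ of the central chain. Consider the minimal regular model of $W$ over the local ring of $C$ at the generic point of $C'$. After a base change its special fiber is of type $I_e$ with $N\mid e$, so the $N$-torsion is finite and \'etale there. Let $t\colon\Gamma\to C'$ be the smooth projective model of a component of the reduction of $T_N$.

\begin{lemma}\label{lem:persist}
Suppose that $\Gamma$ has positive genus. Then $\Gamma$ is the normalization of a component of $R_0$ of multiplicity one. Let $\Sigma\subset\Gamma$ be the finite set lying over the singular locus of the scheme $R_0$.
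\begin{enumerate}
\item The map $t$ is unramified outside $\Sigma$.
\item If a general fiber of $t$ generates the $N$-torsion group, then $t(\Sigma)$ contains the nodes of the central chain that lie on $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The threefolds $W$ and $X$ are canonical. Let $W'$ and $X'$ be $\bQ$-factorial terminalizations. Over the generic point of $C'$, the model $W'$ is the minimal regular one. So $\Gamma$ lies on a single component $V$ of $W'_0$, with multiplicity one in the limit of $T_N$. The minimal models $W'$ and $X'$ are isomorphic outside finitely many rational curves \cite{Kol89}, so the same holds on $X'$.

We claim that $\Gamma$ is not in the exceptional locus of $X'\to X$. That locus is covered by rational curves \cite{Kaw91}, and its only horizontal divisor is the section. So the claim can fail only if $V$ is exceptional. The image of $V$ is then an lc center, so it is not contained in $R$, while the image of $\Gamma$ is. Thus $V$ maps onto a curve, and $\Gamma$ lies in a fiber. The general fiber consists of exceptional curves of Du Val singularities. Hence all fibers consist of rational curves, a contradiction. This proves the first assertion.

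On the general surface, the normalization of $T_N$ ramifies over $\bP^1$ only at the nodes of the singular fibers. These are singular points of $T_N$. Indeed, in the Tate uniformization, $q^{1/N}$ and $q^{-1/N}$ give different branches through the node, because $N\ge3$.

Extend the normalization of $T_N$ to an admissible cover of a semistable model of $(\bP^1,D)$ dominating $C$. Let $\gamma\in\Gamma\setminus\Sigma$. Since $R\to B$ is smooth at $\gamma$, no ramification point specializes to $\gamma$. Moreover, any regular model dominating $R$ is obtained near $\gamma$ by blowing up points. So in the admissible cover either $\gamma$ is a smooth unramified point, or a tree of rational curves is attached at $\gamma$ and nowhere else. This tree contains no limits of ramification points.

A connected cover of $\bP^1$ with at most one ramification point is an isomorphism. Working inwards from the leaves, we see that the tree maps isomorphically onto the branch of the base attached at $t(\gamma)$, and that $t$ is unramified at $\gamma$. This proves (1).

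It also shows that the torsion point $\gamma$ is fixed by the monodromy around every singular fiber in that branch. If $t(\gamma)$ is a node of the chain, the branch contains a singular fiber, as $D$ is ample. Its monodromy is nontrivial modulo $N$, so it cannot fix a generating set. This proves (2).
\end{proof}

\subsection{One-dimensional strata}

\begin{proposition}\label{prop:curves}
The map $\rho$ contracts no one-dimensional stratum over the $0$-cusp.
\end{proposition}

\begin{proof}
For a fixed $(\Gamma,\Sigma)$ there are, up to $\mathrm{PGL}_2$, only finitely many maps $\Gamma\to\bP^1$ of bounded degree unramified outside $\Sigma$. Indeed, there are finitely many choices for the ramification divisor, and so for the line bundle. For a fixed line bundle the Wronskian is a base point free linear projection of the Grassmannian of pencils, hence finite; cf.\ \cite{EH83}.

Let $C'$ carry the varying component in Theorem~\ref{thm:ABE}(3). If the stratum were contracted, $R_0$ would not depend on $\kappa$. So by Lemma~\ref{lem:persist} it suffices to find, for general $\kappa$, a curve $\Gamma$ of positive genus such that $t(\Sigma)$ contains four points whose cross-ratio varies with $\kappa$.

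\emph{Type $\mathbf A_1$.} The leading coefficient of the Tate parameter $q$ along $C'$ is a constant times $t^a(t-1)(t-\kappa)$, for some $a$. The $N$-th roots of $q$ generate the $N$-torsion, and they form the curve
\[
\Gamma\colon\ w^N=t^a(t-1)(t-\kappa),\qquad 2g(\Gamma)=2N-\gcd(a,N)-\gcd(a+2,N).
\]
The genus is positive because $N\nmid2$. We get $0,\infty,1,\kappa\in t(\Sigma)$.

\emph{Type $\mathbf C_1$.} The Tate curve splits over $\sqrt{t^2-1}$. The $N$-th roots of $q^{\pm1}$ form the curve
\[
\Gamma\colon\ u^2=t^2-1,\quad w^N=(t-\kappa)/u^8,
\]
of genus $2N-\gcd(7,N)-\gcd(8,N)>0$. We get $\pm1,\kappa,\infty\in t(\Sigma)$.

\emph{Types $\mathbf E_1$ and $\mathbf E_1'$.} Up to constants, the discriminants are
\[
4\kappa(t^2+\kappa)^2+4t^3+36\kappa t+27\qquad\text{and}\qquad(t^2+\kappa)^2-4.
\]
For general $\kappa$ each has four distinct roots. A root of multiplicity exactly two appears at $(\kappa,t)=(\frac34,-\frac32)$ and $(2,0)$ respectively. So the cross-ratio of the roots varies.

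For $\mathbf E_1$ the fiber over this double root is cuspidal, of type II. It splits into two nodal fibers whose vanishing cycles meet once, so the monodromy group is $\mathrm{SL}_2(\bZ)$. The surface $\mathbf E_1'$ is the pullback of $y^2=x^3+ux^2+x$ by $u=t^2+\kappa$. The latter has singular fibers $I_1,I_1,I_4^*$. The trace at infinity is $-2$, so the two vanishing cycles have intersection number $\pm2$. Hence the vanishing cycles of $\mathbf E_1'$ can be taken to be $(1,0)$ and $(1,2)$, each occurring twice.

In both cases let $\Gamma$ correspond to the monodromy orbit of $(0,1)\in(\bZ/N)^2$. It is branched over all four roots, so these lie in $t(\Sigma)$ once we know that the genus is positive. The curve $\Gamma$ covers the analogous curve for any divisor of $N$. So for the genus we may assume that $N$ is $4$ or an odd prime. By Riemann--Hurwitz, it is enough that each of the four local monodromies has at most $\frac12\deg t$ cycles.

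For an odd prime the monodromy group is $\mathrm{SL}_2(\bZ/N)$, and there are $2(N-1)$ cycles on $N^2-1$ points. For $N=4$ and $\mathbf E_1$ there are $5$ cycles on $12$ points. For $N=4$ and $\mathbf E_1'$, every vector in the orbit has odd second coordinate, so no vector is fixed. The bound holds in each case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all-torsion}}

We first show that $\rho$ is finite. Testing finiteness on one-dimensional strata is a device used, for example, in \cite{AAB24}.

Along an arc, the stable model is a crepant contraction of a Kulikov model, so $\lambda$ is the canonical extension of $H^{2,0}$. Hence $\lambda$ is the pullback of the ample Hodge class of the Baily--Borel compactification $\oF^{\mathrm{BB}}$. A curve contracted by $\rho$ has degree zero on $\lambda$, so it lies in a fiber of $\tor\to\oF^{\mathrm{BB}}$.

Let $H$ be the pullback under $\rho$ of an ample class. The fiber over the $0$-cusp is a finite union of finite images of complete toric varieties. By Proposition~\ref{prop:curves}, $H$ is positive on their invariant curves, so it is ample on this fiber. It is therefore ample on the nearby fibers. Both $1$-cusps have the $0$-cusp in their closure, and over each of them the boundary is a finite quotient of an abelian scheme over a connected curve. Ampleness on one fiber of such a scheme implies ampleness on all fibers. So $\rho$ is finite, and hence an isomorphism.

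Now take $R$ as in the theorem and clear denominators. If $c>0$, apply Theorem~\ref{thm:genus-one} with $h=s$. If $c=0$, then $R\cdot s=-2b_1$, so $b_1=0$. If $R$ is a multiple of $T_2$, use Theorems~\ref{thm:ABE} and~\ref{thm:compare}. Otherwise $R$ contains some $T_N$ with $N\ge3$. By Theorem~\ref{thm:compare}, the isomorphism $\rho$ factors as $\tor\to Z(R)\to Z(T_N)$. So $Z(R)=\tor$.\qed

\section{The normalization map}\label{sec:normal}

Until Section~\ref{sec:proof-normal} we assume that $840\mid N$. We construct the stable pairs for the divisor of Theorem~\ref{thm:normal} from Weierstrass fibrations with an $N$-th root of the vertical part of the discriminant. We then compute the complete local rings of $\oF^R$.

\subsection{A family of genus one curves}

On $\bA^4$ with coordinates $\tau,a_2,a_4,a_6$, put
\[
\eta=\tau^{N/2},\qquad \Phi(\xi)=\eta\xi^3+a_2\xi^2+a_4\xi+a_6,\qquad\delta=\operatorname{disc}\Phi .
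\]
The substitution $x=\eta\xi$, $y=\eta y_1$ turns $y_1^2=\Phi(\xi)$ into
\begin{equation}\label{eq:weier}
y^2=x^3+a_2x^2+\eta a_4x+\eta^2a_6,\qquad\text{with discriminant } \Delta=\tau^N\delta .
\end{equation}
Let $\fX=[\bA^4/(\bG_a\rtimes\bG_m^2)]$. Here $\bG_a$ translates $\xi$. The torus gives two line bundles $L,\cN$, and $\tau,a_2,a_4,a_6$ have the weights of
\[
\cN,\qquad L^2,\qquad L^4\cN^{-N/2},\qquad L^6\cN^{-N}.
\]
So $\delta$ is a section of $L^{12}\cN^{-N}$. The open set $\{\tau\ne0\}$ is the stack of Weierstrass cubics.

The open set $\fX^\circ=\{\delta\ne0\}$ is the $N$-th root stack of $\overline{\mathcal M}_{1,1}$ at the cusp. Indeed, \eqref{eq:weier} gives a map to this root stack, which is an isomorphism where $\tau\ne0$. The remaining point has the slice $(a_2,a_4,a_6)=(1,0,1)$, with coordinate $\tau$ and stabilizer $\mu_2\times\mu_N$. So the map is \'etale and preserves the stabilizer there.

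Let $Q_2\to\bA^1_\tau$ be the conic bundle $x=\eta\xi$ in $\bP^1_x\times\bP^1_\xi$, and let $Q\to Q_2$ be its minimal resolution. Let $\cY_2$ be the double cover of $Q_2\times\bA^3$ with the following three charts: the curve $y_1^2=\Phi(\xi)$, the part $x\ne0$ of the projective cubic \eqref{eq:weier}, and
\[
y_2^2=x+a_2+a_4\xi^{-1}+a_6\xi^{-2},\qquad y_2=y/x .
\]
Let $\cY$ be its pullback to $Q\times\bA^3$. Both are flat families of Gorenstein curves over $\fX$, with a section, an involution, and dualizing sheaf generated by $dx/y$. The total space $\cY$ is smooth, as one sees by solving for $a_6$ in the first chart and for $a_2$ in the third.

Over $\fX^\circ$, the family $\cY$ is the minimal regular model of the universal elliptic curve. Its singular fiber is an $N$-gon and its $N$-torsion is finite and \'etale, as in Deligne--Rapoport \cite{DR73}. The two-component model $\cY_2$ is essentially the stable Sen limit of \cite{CDW14}.

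For $n\mid N$, the closure $T_n\subset\cY$ of the points of order $n$ is a Cartier divisor. It is invariant under the involution, so $\cO(2T_n)$ is pulled back from $Q$. Its degrees on the components of the special fiber of $Q$ can be read off the $N$-gon. Hence every nonnegative combination $\sum b_nT_n$ is relatively semiample, and it is relatively ample if all $b_n>0$.

\begin{lemma}\label{lem:cubic}
Take two maps from a scheme $U$ to $\fX$. An isomorphism over $U$ of the two pullbacks of $\cY_2$, respecting the section and the involution, is induced by an isomorphism of the data $(L,\cN^{N/2},\Phi)$.
\end{lemma}

\begin{proof}
The quotient by the involution is the conic bundle. Its map to $\bP^1_\xi$ is given by $\omega^{-1}(-s)$, and sends $s$ to $\infty$. So $\xi$ is determined up to an affine substitution over $U$. The generator $d\xi/y_1$ of the dualizing sheaf is determined up to a unit on $U$, and therefore so is $y_1$. These are exactly the isomorphisms of the data.
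\end{proof}

\subsection{Rooted fibrations}

We use balanced twisted curves \cite{AV02}.

\begin{definition}
A \emph{rooted fibration} is a map $\sigma\colon\cC\to\fX$ from a twisted curve, whose coarse space is a chain $C=C_0\cup\dots\cup C_m$ of rational curves, such that:
\begin{enumerate}
\item $L\simeq\omega_\cC^{-1}$, and $D=\dv\delta$ is a divisor of degree $24$ in the smooth locus;
\item the surface $W\to C$ defined by \eqref{eq:weier}, with the divisor $s+p^*D$, is a stable pair;
\item the numbers $n_i=12-\deg D|_{C_0\cup\dots\cup C_{i-1}}$, $1\le i\le m$, satisfy $|n_i|\le9$, and the node $C_{i-1}\cap C_i$ has order $r_i$, where $n_i/N=d_i/r_i$ in lowest terms.
\end{enumerate}
\end{definition}

The $n_i$ decrease strictly, and $\cN$ has degree $d_i/r_i$ to the left of the $i$-th node. On an inner component $\cN$ has negative degree and $L$ is trivial. So there $\tau=0$, and $a_2$ vanishes nowhere. We say that an end has type $\mathbf C$ if $\tau=0$ on it, and type $\mathbf E$ otherwise. Attach the indices $0$ and $m+1$ to the two ends, and set
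\[
d_0=1,\qquad d_{m+1}=-1,\qquad
r_0,\ r_{m+1}=\begin{cases}1&\text{for an end of type }\mathbf E,\\ N/2&\text{for an end of type }\mathbf C.\end{cases}
\]

The conditions of the definition are open. There are finitely many possibilities for $(\cC,L,\cN)$, so rooted fibrations form a bounded family. An automorphism of $\sigma$ is determined up to finitely many choices by its action on the stable pair $W$. So $\Aut\sigma$ is finite and acts on the universal deformation ring $A$ of $\sigma$.

\begin{proposition}\label{prop:local}
Up to smooth factors, $\Spec A$ is the hypersurface
\begin{equation}\label{eq:binomial}
\prod_{d_i>0}z_i^{d_i}=\prod_{d_i<0}z_i^{-d_i}
\end{equation}
in the variables $z_0,\dots,z_{m+1}$. For $1\le i\le m$, $z_i$ is the smoothing parameter of the $i$-th twisted node. The variables $z_0,z_{m+1}$ are the values of $\tau$ at general points of the two ends.

In particular $A$ is reduced, and K3 surfaces are dense in $\Spec A$.
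\end{proposition}

\begin{proof}
We first deform $(\cC,\cN,\tau)$. On the versal deformation of $\cC$, let $E_i$ be the Cartier divisor over $\{z_i=0\}$ formed by the left side of the $i$-th node if $d_i>0$, and by the right side if $d_i<0$. The divisors
\[
E^+=\sum_{d_i>0}d_iE_i,\qquad E^-=\sum_{d_i<0}|d_i|E_i\qquad(1\le i\le m)
\]
are disjoint. Comparing degrees gives $\cN\simeq\cO(-E^+-E^-)$, so there is an exact sequence
\[
0\to\cN\to\cO(-E^+)\oplus\cO(-E^-)\to\cO\to0 .
\]

Push the restriction of $\cO(-E^+)$ to the central fiber forward to $C$. Since $0<d_i/r_i<1$, the result splits at each node with $d_i>0$. The leftmost summand is trivial. Every other summand has degree $-1$ on one component and $0$ on the rest. So $h^0=1$ and $h^1=0$, and the direct image of $\cO(-E^+)$ on the base is generated by the product of the $z_i^{d_i}$ over these nodes. The same holds for $E^-$. By the exact sequence, sections of $\cN$ over any base are pairs $(z_0,z_{m+1})$ satisfying \eqref{eq:binomial}.

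It remains to show that $\sigma$ is unobstructed relative to $(\cC,\cN,\tau)$. The pullback of the relative tangent complex of the smooth map $\fX\to[\bA^1/\bG_m]$ is a sheaf $\cT$, and the obstructions lie in $H^1(\cT)$. Away from $D$, this sheaf is the pullback $L^{-2}$ of the logarithmic tangent bundle of $\overline{\mathcal M}_{1,1}$. So $\cT'=\cT/\text{torsion}$ is a line bundle pulled back from $C$. It suffices to see that its degree on each component is nonnegative.

On a component with $\tau=0$, the vector field $a_4\partial_{a_4}+2a_6\partial_{a_6}$, which comes from scaling $\cN$, gives a nonzero section of $\cT'$. If $W$ is a K3 surface, $\cT$ is a quotient of $L^4\oplus L^6$. Finally, consider an end of type $\mathbf E$ with node $o$, on which $D$ has degree $12-n$. The form $2g_2\,dg_3-3g_3\,dg_2$ identifies $\cT'$ there with $L^{10}(-n\,o-\gcd(g_2,g_3))$. Since $2\gcd(g_2,g_3)\le D$ and $n\le9$, the degree is at least $10-n-\frac12(12-n)>-1$.
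\end{proof}

\begin{proposition}\label{prop:reduction}
An elliptic K3 surface over $\bC((\varpi))$ with $24$ nodal fibers extends, after a finite base change, to a family of rooted fibrations.
\end{proposition}

\begin{proof}
Take the model $W\to C$ of Lemma~\ref{lem:weier}. The divisor $\dv\Delta-D$ is effective, Cartier and vertical. At the $i$-th node its equation is a power of $\varpi$ times a power of one of the two branch coordinates. The degree of $L^{12}(-D)$ shows that the exponent is $|n_i|$. Adjoin an $N$-th root of $\varpi$ and twist this node to order $r_i$. Since $r_in_i=Nd_i$, the divisor becomes $N$ times a Cartier divisor. This defines $(\cN,\tau)$, and a map to $\fX$ outside the finite set $\{\tau=0\}\cap D$.

At a point of this set we must bring the equation to the form \eqref{eq:weier}. By Theorem~\ref{thm:ABE}(2), the cubic is $x^2(x+a_2)$ modulo $\varpi$, where $a_2$ has at most a simple zero. Suppose that it has been written as $x^3+a_2x^2+\varpi^ja_4x+\varpi^{2j}a_6$, and that $\varpi^{2j+2}\mid\Delta$. We may assume that $\varpi$ divides $a_4$ and $a_6$. This is clear for $j=0$. For $j>0$ we have $a_4^2\equiv4a_2a_6$ modulo $\varpi$, so $a_2$ divides $a_4$ modulo $\varpi$, and we can complete the square.

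Then $\Delta/\varpi^{2j}\equiv-4a_2^3a_6$ modulo $\varpi^2$. So $\varpi^2\mid a_6$, and we can replace $j$ by $j+1$. Induction on $j$ finishes the proof.
\end{proof}

\subsection{Stable models}

For a family $\sigma$ of rooted fibrations, let $Y$ and $Y_2$ be the coarse spaces of $\sigma^*\cY$ and $\sigma^*\cY_2$. They are flat over the base, and their formation commutes with base change. Let $p\colon Y\to C$ be the projection, and put $R=\sum_{n\mid N}b_nT_n+c\,p^*D$ with $b_n\ge0$.

\begin{proposition}\label{prop:stable}
Each surface $Y$ is slc with $\omega_Y\simeq\cO_Y$, and $R$ is a Cartier divisor containing no lc center. For $c\gg0$, independently of $\sigma$, it is nef, and it is ample if all $b_n>0$.
\end{proposition}

\begin{proof}
The dualizing sheaf of $\sigma^*\cY$ is the pullback of $\omega_\cC\otimes L$, so it is trivial. Taking invariants gives $\omega_Y\simeq\cO_Y$. The stabilizer of a node of $\cC$ rotates each component of the $N$-gon. So it acts trivially on the normal space to $T_n$ at any fixed point, and $T_n$ descends to a Cartier divisor. The positivity follows from relative positivity, the ampleness of $D$, and boundedness.

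By Proposition~\ref{prop:local}, $\sigma$ is the central fiber of an arc of K3 surfaces. Over this arc $Y\to W$ is a crepant birational morphism of normal threefolds. So $(Y,Y_0+\epsilon p^*D)$ is lc, and no lc center lies over $D$. Over $\cC\setminus D$ the torsion is \'etale and lies in the smooth locus of the fibers, so it contains no lc center either. Adjunction gives the assertions about $Y_0$.
\end{proof}

We will need coordinates on $Y$. Along $\tau=0$ in $\fX^\circ$ the curve is a Tate curve $\bG_m/q^\bZ$, with coordinate $w$ and with $q=\tau^N\cdot\text{unit}$. A choice of $\sqrt{a_2}$ near the nodes and the inner components of $C$ orients the $N$-gons there. (If $m=0$, choose it near a general point.) We call their $k$-th components \emph{row $k$}, for $k\in\bZ/N$. Thus $Y\to Y_2$ contracts the rows other than $0$ and $N/2$.

Row $k$ has the coordinate $w_k=w/\tau^k$, in which its $N$-torsion points form a $\mu_N$-coset. Multiplying $\cN$ by $\theta\in\mu_N$ multiplies $w_k$ by $\theta^{-k}$. Two adjacent rows meet along a double curve, where the deformation over $A$ has the equation
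\begin{equation}\label{eq:horizontal}
w_k\cdot w_{k+1}^{-1}=\tau .
\end{equation}

Over the $i$-th node $uv=z_i$, with $u$ a coordinate on $C_{i-1}$, the group $\mu_{r_i}$ acts on $(u,v,w_k)$ with weights $(1,-1,-kd_i)$. Put $g=\gcd(k,r_i)$, and choose $a$ with $akd_i\equiv g \pmod{r_i}$. The double curve in row $k$ over this node has the coordinate $w_k^{r_i/g}$, and along it the deformation is
\begin{equation}\label{eq:vertical}
(u^gw_k^a)\cdot(v^gw_k^{-a})=z_i^g .
\end{equation}

\subsection{The local rings of the moduli space}

Let the $b_n$ be distinct and positive. Take $c$ as in Proposition~\ref{prop:stable}, and larger than every multiplicity of $\sum b_nT_n$ on every $Y$. Then $p^*D=\lfloor R/c\rfloor$. So an isomorphism of stable pairs respects $p^*D$ and the fibration. Comparing multiplicities, it also respects $s$ and the horizontal parts of all $T_n$. It therefore induces isomorphisms of the contractions $W$ and $Y_2$. The second one commutes with the involution, which is determined by its fixed points on the general fiber over each $C_i$.

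Fix $\sigma$ over $\bC$, and let $G=\Aut(Y,R)$. This group is usually larger than $\Aut\sigma$, because different rows can be rotated independently. Let $K'\subset G$ be the normal subgroup acting trivially on $W$, and on row $N/2$ over the ends of type $\mathbf C$. An element of $K'$ multiplies $w_k$ over $C_i$ by a constant $\zeta_{i,k}\in\mu_N$, which is $1$ on an end of type $\mathbf E$. Put $\zeta_{-1,k}=\zeta_{m+1,k}=1$.

The corresponding subgroup of $\Aut\sigma$ is
\[
K=\{(\theta_0,\dots,\theta_m)\in\mu_N^{m+1}\ :\ \theta_i/\theta_{i-1}\in\mu_{r_i}\text{ for }0\le i\le m+1\},
\]
where $\theta_{-1}=\theta_{m+1}=1$. Its elements multiply $\cN$ by $\theta_i$ over $C_i$. The jump at a node is realized by a ghost automorphism $(u,v)\mapsto(\chi u,v)$ of $\cC$ \cite{ACV03}. The group $K$ maps to $K'$, by $\zeta_{i,k}=\theta_i^{-k}$.

\begin{lemma}\label{lem:injective}
Every isomorphism $\varphi\colon(Y,R)\to(Y',R')$ is the composition of an element of $K'$ and an isomorphism $\sigma\to\sigma'$ of rooted fibrations.
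\end{lemma}

\begin{proof}
Use $\varphi$ to identify $(W,C,D)$ with $(W',C',D')$. We can then identify the twisted curves, and the pairs $(\cN,\delta)$, since $\cN$ is determined by its degrees. On an end $C_i$ of type $\mathbf E$ we have $\tau'=\theta_i\tau$ for some $\theta_i\in\mu_N$. Multiplication by $\theta_i$ is an isomorphism $\sigma\to\sigma'$ there.

On a component $C_i$ with $\tau=0$, any $\theta_i\in\mu_N$ gives an isomorphism away from $D$. The map $\varphi$ rotates row $k$ by some $\zeta_{i,k}\in\mu_N$, and $\zeta_{i,N/2}=\pm1$ because $T_2$ is preserved. By Lemma~\ref{lem:cubic}, the isomorphism extends across $D$ if $\theta_i^{N/2}=\zeta_{i,N/2}$. On an inner component it extends for both signs, since $a_2$ is invertible and we can substitute $\xi\mapsto-\xi-a_4/a_2$.

So we have admissible values $\theta_0,\theta_m$, which may be changed by $\mu_{r_0}$ and $\mu_{r_{m+1}}$, while the other $\theta_i$ are arbitrary. The isomorphisms glue if $\theta_i/\theta_{i-1}\in\mu_{r_i}$ at every node. This can be arranged provided that
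\[
\theta_0^k=\theta_m^k,\qquad\text{where } k=\operatorname{lcm}(r_0,\dots,r_{m+1}).
\]
For this $k$, the function $w_k$ is itself a coordinate on the double curve over every node. So $\varphi$ rotates row $k$ by the same constant along the whole chain. This constant is $\theta_0^{-k}$ at the left end and $\theta_m^{-k}$ at the right end; note that $k$ is $N/2$ or $N$ if an end has type $\mathbf C$. Hence the isomorphisms glue. The result agrees with $\varphi$ on $W$, and on row $N/2$ over the ends of type $\mathbf C$.
\end{proof}

Let $P$ be the universal deformation ring of the stable pair $(Y,R)$. The family over $A$ gives a homomorphism $P\to A$, equivariant for $\Aut\sigma$.

\begin{lemma}\label{lem:surjective}
The homomorphism $P^{K'}\to A^K$ is surjective.
\end{lemma}

\begin{proof}
Let $I$ be the set of $i$ for which $z_i$ is not a unit: the nodes and the ends of type $\mathbf C$. By Proposition~\ref{prop:local}, the ring $\bar A=A/(z_i:i\in I)$ is regular. Elements of $K$ extend to automorphisms of the family over $\bar A$, so $K$ acts trivially on $\bar A$.

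\emph{Step 1. A tangent vector to $\Spec\bar A$ which deforms $Y_2$ trivially is zero.} By averaging, choose a trivialization commuting with the involution. It respects the line bundles $\cO(s)$ and $\cO(p^*D)$, because $H^1(\cO_{Y_2})=0$. So it respects the fibration, and also the section, as $h^0(\cO(s))=1$. Hence it trivializes $C$ and $W$. By Lemma~\ref{lem:cubic} it trivializes $(L,\cN^{N/2},\Phi)$ away from the nodes, and in particular $D$.

The twisted nodes are not smoothed, so $\cC$ deforms trivially, and so does $(\cN,\delta)$. The two resulting trivializations of $\cN^{N/2}$ agree, since both preserve $\delta$. Finally, $\tau$ is zero except on the ends of type $\mathbf E$, where $\tau^N=\Delta/\delta$ forces it to be constant. So $\sigma$ deforms trivially.

\emph{Step 2. Some $h_1,\dots,h_l\in P^{K'}$ restrict to a regular system of parameters of $\bar A$.} An element of $K'$ acts on $Y_2$ by the signs $\zeta_{i,N/2}$, which equal $1$ at the ends. The sign can change at a node only if $r_i\nmid N/2$, that is, if $\mu_{r_i}$ contains a generator $\theta$ of the $2$-Sylow subgroup of $\mu_N$. Taking $\theta_i\in\{1,\theta\}$ shows that $K$ and $K'$ have the same image in $\Aut Y_2$.

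The contraction $\psi\colon Y\to Y_2$ satisfies $R\psi_*\cO=\cO$. So it induces a $K'$-equivariant linear map from the tangent space of $P$ to the space of first order deformations of $Y_2$. By Step~1 this map is injective on the tangent space of $\bar A$, and the image of that tangent space is fixed by $K'$. Therefore the $K'$-invariant cotangent vectors of $P$ surject onto the cotangent space of $\bar A$.

\emph{Step 3. Invariant monomials lift.} Let $i\in I$, $k\in\bZ$ and $e\ge0$, with $e\equiv kd_i\pmod{r_i}$. We claim that a unit multiple of $z_i^e$ lifts to an eigenfunction of $K'$ in $P$, with character $\zeta_{i-1,k}/\zeta_{i,k}$.

Formally along an open piece $\Lambda$ of a double curve, the universal deformation can be written equivariantly as $UV=\beta$, with $\beta\in P\widehat\otimes\cO(\Lambda)$. Here $U,V$ lift the two factors in \eqref{eq:horizontal} or \eqref{eq:vertical}, and $\beta$ has the character of $UV$. Over $A$, the function $\beta$ becomes the right-hand side of that equation times a unit. The unit restricts to $1$ on $\Lambda$, since the leading term in the local $T^1$ does not depend on the lifts.

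For a node take $\Lambda=\bG_m$ in \eqref{eq:vertical}. The constant Laurent coefficient of $\beta$ lifts a unit multiple of $z_i^g$, and has character $(\zeta_{i-1,k}/\zeta_{i,k})^a$. The order of this ratio divides $r_i/g$, and $ae/g\equiv1\pmod{r_i/g}$. So the $(e/g)$-th power is the required lift.

For an end of type $\mathbf C$, evaluate $\beta$ at a point of the double curve between rows $j$ and $j+1$. At the left end this lifts a unit multiple of $z_0$, with character $\zeta_{0,j}/\zeta_{0,j+1}$. Multiply these functions for $k-e\le j<k$. Since $N/2$ divides $k-e$, the product has character $1/\zeta_{0,k}$. At the right end multiply them for $k\le j<k+e$, which gives $\zeta_{m,k}$. The claim follows.

After multiplying by units, we may take the $z_i$, $i\in I$, to be eigenfunctions of $K$. By \eqref{eq:horizontal}, and \eqref{eq:vertical} for $k=1$, the eigenvalue $\chi_i\in\mu_{r_i}$ satisfies $\chi_i^{d_i}=\theta_i/\theta_{i-1}$. Thus
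\[
K\simeq\Big\{(\chi_i)\in\prod_{i\in I}\mu_{r_i}\ :\ \prod\chi_i^{d_i}=1\Big\}.
\]
So a monomial $\prod z_i^{e_i}$ is invariant exactly when there is a single $k$ with $e_i\equiv kd_i\pmod{r_i}$ for all $i\in I$. In that case the characters $\zeta_{i-1,k}/\zeta_{i,k}$ cancel in the product, and a unit multiple of the monomial lifts to $P^{K'}$. By averaging, the unit can be taken in $A^K$.

The $h_j$ and the invariant monomials generate the maximal ideal of $A^K$. The lemma follows, since both rings are complete.
\end{proof}

\begin{proposition}\label{prop:ring}
Every point of $\oF^R$ comes from a rooted fibration $\sigma$, and its complete local ring is $A^{\Aut\sigma}$.
\end{proposition}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:reduction} and~\ref{prop:stable} and the uniqueness of stable limits. Let $\mathfrak a\subset P$ be the radical ideal of the closure of $F$, so that the complete local ring is $(P/\mathfrak a)^G$. Let $\mathfrak b$ be the kernel of $P\to A$. By Proposition~\ref{prop:local}, $\mathfrak a\subset\mathfrak b$.

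By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:injective}, every general arc in $\Spec P/\mathfrak a$ lifts to $\Spec A$ after a base change and a translation by $G$. Hence $\mathfrak a$ is the intersection of the $G$-translates of $\mathfrak b$. So $(P/\mathfrak a)^G$ is the image of $P^G$ in $A^{\Aut\sigma}$.

Given an element of $A^{\Aut\sigma}$, lift it to $P^{K'}$ by Lemma~\ref{lem:surjective} and average over $\Aut\sigma$. The result is $G$-invariant, because $K'$ and $\Aut\sigma$ generate $G$ by Lemma~\ref{lem:injective}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:normal}}\label{sec:proof-normal}

By Theorem~\ref{thm:all-torsion}, the normalization of $\oF^R$ is $\tor$. We have to decide when $\oF^R$ is normal.

\emph{Suppose that $840\mid N$.} Then every $n\le8$ divides $N$. So $|d_i|\le1$, except that $|d_i|=3$ when $|n_i|=9$ and $9\nmid N$. If one side of \eqref{eq:binomial} is squarefree, this hypersurface is regular in codimension one. Then $A$ and $A^{\Aut\sigma}$ are normal.

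In the remaining case $9\nmid N$, and both ends are the surface $\mathbf E_0$. For $\varepsilon\in\mu_3$, the map $(t,x,y)\mapsto(\varepsilon t,\varepsilon^{-1}x,y)$ is an automorphism of $\mathbf E_0$ acting trivially on the fiber at infinity. At the twisted node we have $\tau=u^3$ and $3\nmid r_1$. So this action on the left end lifts to $\sigma$, multiplying $u$ by a cube root of unity and fixing the other components. It extends over $\bar A$, since $\mathbf E_0$ has no moduli. We may therefore choose parameters so that $\mu_3$ acts faithfully on $z_1$ and fixes the other $z_i$ and the $h_j$.

By Proposition~\ref{prop:local} there are $19$ of these parameters. So the $18$-dimensional ring $A^{\mu_3}$ has $19$ generators, one of which is $z_1'=z_1^3$. They satisfy \eqref{eq:binomial} up to a unit, and its left side is now squarefree. This equation defines a normal domain of dimension $18$, which must then be $A^{\mu_3}$. Its direct summand $A^{\Aut\sigma}$ is normal as well. By Proposition~\ref{prop:ring}, $\oF^R$ is normal.

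\emph{Suppose that $840\nmid N$.} Choose $d\in\{3,5,7,8\}$ not dividing $N$. Let $W$ be a general surface in the stratum of Theorem~\ref{thm:ABE}(4). There are $d$ points of $\tor$ over $W$. We bound the number of their images in $\oF^R$.

Use rooted fibrations for $N'=840N$. By Propositions~\ref{prop:reduction} and~\ref{prop:stable}, a general arc with limit $W$ has a model $Y$ on which $R$ is big and nef and contains no lc centers. By Kawamata--Viehweg vanishing, its stable limit is $\Proj\bigoplus_kH^0(Y_0,kR_0)$.

The rooted fibrations over $W$ are obtained from any one of them by multiplying $\tau$ on the right end by some $\theta\in\mu_{N'}$. If $\theta\in\mu_{N'/d}$, a ghost automorphism shows that the rooted fibration does not change. If $\theta\in\mu_{840}$, the stable limit does not change. Indeed, near the node $R$ contracts all rows not divisible by $840$, and the contracted family is pulled back from the $N$-th root stack of $\overline{\mathcal M}_{1,1}$. So it depends only on $\tau^{840}$. The number of stable limits is therefore at most
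\[
\big[\mu_{N'}:\mu_{N'/d}\,\mu_{840}\big]=\gcd(N,d)<d .
\]
Hence the normalization map is not injective.\qed

\begin{remark}
Theorem~\ref{thm:normal} concerns the coarse moduli space; we do not assert that the stack is normal. Likewise, Theorem~\ref{thm:all-torsion} identifies normalizations only. It does not say that the degenerate surfaces, or the spaces $\oF^R$ themselves, are independent of the weights.
\end{remark}

\end{document}
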